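\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.}\ \ {\it #2}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Enveloping vertex algebras\\[3pt] from the commutator formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Primc's theorem that a vertex Lie superalgebra $U$
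embeds in a universal enveloping vertex superalgebra $\V(U)$. All vertex
operators on $\V(U)$ are obtained at once from Frobenius reciprocity. The
Jacobi identity and the universal property then follow by checking them on
the vacuum vector. The proof uses no locality, no Dong's lemma and no theorem
on generating fields.
\end{abstract}

\section{Introduction}

The commutator formula in a vertex algebra may be read as a rule for moving a
mode $u_m$ across a vertex operator:
\begin{equation}\label{rule}
[u_m,Y(a,z)]=\sum_{i\ge0}\binom mi z^{m-i}\,Y(u_ia,z).
\end{equation}
Together with $Y(a,z)\vac=e^{zD}a$, this rule computes $Y(a,z)b$ whenever $b$
is obtained from the vacuum by applying modes. In this paper we use it as the
definition of $Y$.

To a vertex Lie superalgebra $U$, also called a Lie conformal superalgebra,
M.~Primc [P] attaches a Lie superalgebra $\LL(U)=\LL_-(U)\oplus\LL_+(U)$
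spanned by modes $u_n$, and the induced module
\[
\V(U)=\UU(\LL(U))\otimes_{\UU(\LL_+(U))}\C .
\]
His main result [P, Theorem 5.3, Proposition 5.4, Theorem 5.5] is that $\V(U)$
is a vertex superalgebra, that $u\mapsto u_{-1}\vac$ embeds $U$ in it as a
generating vertex Lie subalgebra, and that each homomorphism from $U$ to a
vertex superalgebra has a unique extension to $\V(U)$. We prove these
statements, for arbitrary $U$, in Theorems \ref{main} and \ref{univ}.

The argument rests on two trivial properties of $\V(U)$. It is induced, so
(\ref{rule}) has a solution. It is cyclic, so a space of operators which kills
$\vac$ and is stable under commutators with $\LL(U)$ must be zero. By
(\ref{rule}), the defects in the Jacobi identity span a stable space, and on
$\vac$ the Jacobi identity reduces to skew symmetry. Skew symmetry is a
one-line calculation when one argument lies in $U$. This gives the Jacobi
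identity for such arguments, which in turn gives skew symmetry in general.

The usual proof, found with variations in [P], [K, Section 4.7], [R] and [DLM],
goes through the theory of local fields of [G], [Li1], [FKRW] and [MP]; the
shortest form of that theory known to us is in [DK, Section 1]. It has four
stages. One shows that normal order products of fields are again translation
covariant fields, that they remain local (Dong's lemma), that a local field is
determined by its state, and that locality implies the Jacobi identity. None of
these results is needed here. Once $\V(U)$ has been set up, the only
calculation in several variables is Lemma \ref{jac}, and it yields the Jacobi
identity itself. We quote two classical facts: the Poincar\'e--Birkhoff--Witt
theorem, only to see that $U\to\V(U)$ is injective, and the three-term identity
(\ref{three}) for $\delta$-functions.

There are other constructions of $\V(U)$, from the tensor algebra of $U$ in
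[GMS, Section 8] and [BK], and as a chiral envelope in [BD, Section 3.7].
Closest to ours are those which define vertex operators by Ward identities:
through correlation functions in [FZ], and through coinvariants with several
marked points in [BD] and [VY, Section 3]. We need neither of these, because
our inductions run over the vector on which the operators act and use
(\ref{rule}) alone. The sources of individual steps are given in Remarks
\ref{credit1} and \ref{credit2}.

\section{Vertex algebras and vertex Lie algebras}

Vector spaces are complex and $\Z_2$-graded, and formulas are written for
homogeneous elements. We set $\e_{a,b}=(-1)^{|a||b|}$, and $[\cdot,\cdot]$
denotes the supercommutator. For a Laurent polynomial $f$ we write
$f^{(i)}=\frac1{i!}(\frac d{dt})^if$. Binomials are expanded in nonnegative
powers of the second summand. The three $\delta$-functions of the Jacobi
identity are
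\begin{gather*}
\Delta_1=\sum_{n\in\Z}z_0^{-n-1}(z_1-z_2)^n,\qquad
\Delta_2=\sum_{n\in\Z}z_0^{-n-1}(-z_2+z_1)^n,\\
\Delta_3=\sum_{n\in\Z}z_1^{-n-1}(z_2+z_0)^n .
\end{gather*}
They satisfy (see [LL, Section 2.3])
\begin{equation}\label{three}
\Delta_1-\Delta_2=\Delta_3 .
\end{equation}
A shift of the index $n$ shows that, for a Laurent polynomial $f$,
\begin{equation}\label{subst}
\begin{gathered}
\Delta_1f(z_1-z_2)=\Delta_1f(z_0),\qquad
\Delta_2f(-z_2+z_1)=\Delta_2f(z_0),\\
\Delta_3f(z_2+z_0)=\Delta_3f(z_1).
\end{gathered}
\end{equation}

A vertex superalgebra is a space $W$ with an even vector $\vac$, an even
operator $D$ and an even linear map $W\otimes W\to W((z))$,
$a\otimes b\mapsto Y(a,z)b=\sum_n a_nb\,z^{-n-1}$, such that
\begin{gather*}
Y(\vac,z)=\mathrm{id},\qquad Y(a,z)\vac=e^{zD}a,\\
[D,Y(a,z)]=Y(Da,z)=\tfrac d{dz}Y(a,z),
\end{gather*}
and such that the Jacobi identity $J(a,b)=0$ holds, where
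\begin{align*}
J(a,b)={}&\Delta_1Y(a,z_1)Y(b,z_2)-\e_{a,b}\Delta_2Y(b,z_2)Y(a,z_1)\\
&-\Delta_3Y(Y(a,z_0)b,z_2).
\end{align*}
Homomorphisms are even linear maps preserving $\vac$ and $Y$. For any one pair
$a,b$ with $J(a,b)=0$, taking $\Res_{z_0}\Res_{z_1}$ of $z_1^mJ(a,b)$ and of
$z_0^mJ(a,b)$ gives
\begin{align}
[a_m,Y(b,z)]&=\sum_{i\ge0}\binom mi z^{m-i}Y(a_ib,z),\label{comm}\\
Y(a_mb,z)&=\sum_{i\ge0}\binom mi\Big((-z)^ia_{m-i}Y(b,z)
-\e_{a,b}(-z)^{m-i}Y(b,z)a_i\Big).\label{iter}
\end{align}

A vertex Lie superalgebra is a space $U$ with an even operator $D$ and even
bilinear products $u_{(n)}v$, $n\ge0$, vanishing for large $n$, such that
\begin{gather}
[D,u_{(n)}]=(Du)_{(n)}=-n\,u_{(n-1)},\label{U1}\\
u_{(n)}v=-\e_{u,v}\sum_{k\ge0}(-1)^{n+k}\frac{D^k}{k!}\,v_{(n+k)}u,\label{U2}\\
[u_{(m)},v_{(n)}]=\sum_{i\ge0}\binom mi(u_{(i)}v)_{(m+n-i)}.\label{U3}
\end{gather}
The definition in [P] asks for the ``half Jacobi identity'', of which
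(\ref{U3}) is a special case, so it is covered by ours. A homomorphism from $U$
to a vertex superalgebra is an even linear map $\varphi$ with
$\varphi D=D\varphi$ and $\varphi(u_{(n)}v)=\varphi(u)_n\varphi(v)$ for
$n\ge0$.

\section{The Lie algebra of modes and its vacuum module}

The material of this section is standard (cf.\ [B], [P, Section 4], [K]), and
we include the proofs. Fix a vertex Lie superalgebra $U$ and let
$A=\C[t,t^{-1}]$. On $U\otimes A$ define an operator
$\partial=D\otimes1+1\otimes\frac d{dt}$ and a product
\[
(u\otimes f)\cdot(v\otimes g)=\sum_{i\ge0}u_{(i)}v\otimes f^{(i)}g .
\]

\begin{lem}\label{taylor}
Let even linear maps $u\mapsto u_{(i)}\in\operatorname{End}M$, $i\ge0$, satisfy
$(Du)_{(i)}=-iu_{(i-1)}$ and (\ref{U3}), and suppose that for each $u\in U$ and
$w\in M$ we have $u_{(i)}w=0$ for large $i$. Then the operators
$\rho(u\otimes f)=\sum_iu_{(i)}\otimes f^{(i)}$ on $M\otimes A$ satisfy
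\[
\rho(\partial X)=0,\qquad[\rho(X),\rho(X')]=\rho(X\cdot X').
\]
\end{lem}

\pf On any given vector all sums are finite. We have
\[
\rho(\partial(u\otimes f))=\sum_i\big(-iu_{(i-1)}\otimes f^{(i)}
+(i+1)u_{(i)}\otimes f^{(i+1)}\big)=0 .
\]
By (\ref{U3}), the equality $\binom mif^{(m)}=(f^{(i)})^{(m-i)}$ and the
Leibniz rule,
\begin{align*}
[\rho(u\otimes f),\rho(v\otimes g)]
&=\sum_{i,m,n}\binom mi(u_{(i)}v)_{(m+n-i)}\otimes f^{(m)}g^{(n)}\\
&=\sum_{i,l}(u_{(i)}v)_{(l)}\otimes(f^{(i)}g)^{(l)},
\end{align*}
which is the second assertion.\qed

Set $\LL=\LL(U)=(U\otimes A)/\partial(U\otimes A)$. Write $u[f]$ for the class
of $u\otimes f$, and put $u_n=u[t^n]$. Thus $(Du)[f]=-u[f']$. Let $\LL_+$ and
$\LL_-$ be the spans of the $u_n$ with $n\ge0$ and $n<0$ respectively.

\begin{prop}\label{lie}
The space $\LL$ is a Lie superalgebra with the bracket
\begin{equation}\label{bracket}
[u[f],v[g]]=\sum_{i\ge0}(u_{(i)}v)[f^{(i)}g],
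\end{equation}
and $u[f]\mapsto(Du)[f]$ is a derivation. Moreover, $\LL$ is the direct sum of
the subalgebras $\LL_-$ and $\LL_+$, and $u\mapsto u_{-1}$ is a bijection
$U\to\LL_-$.
\end{prop}

\pf For $M=U$ the operator $\rho(X)$ is left multiplication by $X$. So Lemma
\ref{taylor} gives the Jacobi identity, in the form of the Leibniz rule, and
also $(\partial X)\cdot X'=0$. Both summands of $\partial$ are derivations of
the product, whence $X\cdot\partial X'=\partial(X\cdot X')$. Therefore the
product and the derivation $D\otimes1$ descend to $\LL$. By (\ref{U2}),
\[
[u[f],v[g]]=-\e_{u,v}\sum_{n,k}(-1)^n(v_{(n+k)}u)[(f^{(n)}g)^{(k)}]
=-\e_{u,v}[v[g],u[f]],
\]
because $\sum_{n+k=m}(-1)^n(f^{(n)}g)^{(k)}$ is the coefficient of $s^m$ in
$f(t+s-s)g(t+s)$, that is, $fg^{(m)}$.

By (\ref{bracket}), $\LL_\pm$ are subalgebras. The relations
$(Du)_n=-nu_{n-1}$ give $u_{-k-1}=(D^ku)_{-1}/k!$ for $k\ge0$, so $U\to\LL_-$
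is onto. These relations are respected by the assignment
$u_{-k-1}\mapsto D^ku/k!$, $u_k\mapsto0$ $(k\ge0)$. We obtain a linear map
$\LL\to U$ which kills $\LL_+$ and sends $u_{-1}$ to $u$, and the remaining
claims follow.\qed

Let $\V=\V(U)=\UU(\LL)\otimes_{\UU(\LL_+)}\C$, with $\LL_+$ acting trivially on
$\C$, and let $\vac=1\otimes1$. Frobenius reciprocity says that for each even
vector $h$ of an $\LL$-module $H$ with $\LL_+h=0$ there is a unique
$\LL$-homomorphism $\V\to H$ sending $\vac$ to $h$.

For $x=u[f]$ put $x'=u[f']$ and $x^{(i)}=u[f^{(i)}]$. The derivation
$x\mapsto-x'$ of Proposition \ref{lie} preserves $\LL_+$, so it induces an
operator $D$ on $\V$ with $D\vac=0$ and $[D,x]=-x'$. Hence
\begin{equation}\label{conj}
x\,e^{zD}=e^{zD}\sum_{i\ge0}z^ix^{(i)} .
\end{equation}

By the Poincar\'e--Birkhoff--Witt theorem $\V\cong\UU(\LL_-)$, and the map
\[
\kappa:U\to\V,\qquad\kappa u=u_{-1}\vac,
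\]
is injective. We have $D\kappa=\kappa D$, and for $n\ge0$
\begin{equation}\label{kappa}
u_n\,\kappa v=[u_n,v_{-1}]\vac
=\sum_{i=0}^n\binom ni(u_{(i)}v)_{n-1-i}\vac=\kappa(u_{(n)}v).
\end{equation}

The vectors $a\in\V$ such that, for each $u$, $u_na=0$ for large $n$ form a
submodule by (\ref{bracket}). It contains $\vac$, so it is all of $\V$. We may
therefore apply Lemma \ref{taylor} to $M=\V$ and the operators $u_i$, $i\ge0$.
Writing $z$ for $t$, we get a representation of $\LL$ on $\V[z,z^{-1}]$:
\[
x=u[f]\ \longmapsto\ x^z=\sum_{i\ge0}f^{(i)}(z)\,u_i .
\]
If $f$ is a polynomial, then $x^z=u[f(t+z)]=\sum_iz^ix^{(i)}$. So (\ref{conj})
gives
\begin{equation}\label{inv}
x\,e^{zD}=e^{zD}x^z\qquad\mbox{for }x\in\LL_+ .
\end{equation}

\section{Covariant families of operators}

\begin{lem}\label{rigid}
Let $M$ be an $\LL$-module and let $\E\subset\Hom(\V,M)$ be a graded subspace
with $[\LL,\E]\subset\E$ and $\E\vac=0$. Then $\E=0$.
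\end{lem}

\pf The common kernel of $\E$ contains $\vac$. It is a submodule, since
$Exc=\e_{x,E}(xEc-[x,E]c)$.\qed

Let $N\subset\V$ be a graded subspace stable under $\LL_+$. We call an even
linear map $a\mapsto\Phi(a,z)$ from $N$ to $\Hom(\V,M)[[z,z^{-1}]]$ a covariant
family if
\begin{equation}\label{cov}
[x,\Phi(a,z)]=\Phi(x^za,z)\qquad\mbox{for all }x\in\LL,\ a\in N .
\end{equation}
Here and below Laurent polynomials are treated as scalars, so the right side is
the finite sum $\sum_if^{(i)}(z)\Phi(u_ia,z)$. For $x=u_m$ this is the rule
(\ref{rule}).

\begin{lem}\label{unique}
Two covariant families on $N$ which agree on the vector $\vac$ are equal.
\end{lem}

\pf Apply Lemma \ref{rigid} to the span of the coefficients of their
difference.\qed

Let $H$ be the space of $\C[z,z^{-1}]$-linear maps $\V[z,z^{-1}]\to\V((z))$.
The algebra $\LL$ acts on the source by $x^z$ and on the target coefficientwise,
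so it acts on $H$ by
\[
x\cdot h=x\,h-\e_{x,h}\,h\,x^z .
\]
By (\ref{inv}), $\LL_+$ kills $e^{zD}\in H$. Hence there is a unique
$\LL$-homomorphism $\V\to H$, $b\mapsto h_b$, with $h_\vac=e^{zD}$. We define
\[
Y(a,z)b=\e_{a,b}\,h_b(a)\in\V((z)).
\]
The relation $h_{xb}(a)=xh_b(a)-\e_{x,b}h_b(x^za)$, multiplied by $\e_{a,b}$,
reads
\[
\e_{x,a}Y(a,z)xb=xY(a,z)b-Y(x^za,z)b .
\]
Thus {\it $Y$ is a covariant family on $\V$, and $Y(a,z)\vac=e^{zD}a$.}

\begin{lem}\label{first}
Put $u(z)=\sum_{n\in\Z}u_nz^{-n-1}$ for $u\in U$. Then
\[
Y(\vac,z)=\mathrm{id},\qquad Y(\kappa u,z)=u(z),\qquad
[D,Y(a,z)]=\tfrac d{dz}Y(a,z).
\]
\end{lem}

\pf We use Lemma \ref{unique} three times. On $N=\C\vac$ the family
$\vac\mapsto\mathrm{id}$ is covariant, as $x^z\vac=0$, and it agrees with $Y$
on $\vac$.

For $x=u[f]$, (\ref{bracket}) gives
$[x,v(z)]=\sum_if^{(i)}(z)\,(u_{(i)}v)(z)$. By (\ref{kappa}) this says that
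$\kappa v\mapsto v(z)$ is a covariant family on $N=\kappa U$. It agrees with
$Y$ on $\vac$, since
$v(z)\vac=\sum_{k\ge0}z^k\kappa(D^kv)/k!=e^{zD}\kappa v$.

Finally, let $E(a,z)=[D,Y(a,z)]-\frac d{dz}Y(a,z)$. Applying
$\operatorname{ad}D-\frac d{dz}$ to (\ref{cov}) for $Y$, we get
\[
[x,E(a,z)]-[x',Y(a,z)]=E(x^za,z)-Y((x')^za,z).
\]
The terms with $x'$ cancel, so $E$ is covariant. Also
$E(a,z)\vac=(D-\frac d{dz})e^{zD}a=0$. Hence $E=0$.\qed

\begin{rem}\label{credit1}
Condition (\ref{cov}) is of the kind by which Tsuchiya and Kanie [TK] define
primary fields. The evaluation action $x^z$, and the idea of making a module
out of a space of operator-valued series, appear in Li's work [Li2]. Lemma
\ref{unique} plays the part of Goddard's uniqueness theorem [G].
\end{rem}

\section{The Jacobi identity and the universal property}

We say that a pair $a,b\in\V$ is skew symmetric if
\begin{equation}\label{skew}
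Y(a,z)b=\e_{a,b}\,e^{zD}Y(b,-z)a .
\end{equation}
This condition is unchanged when $a$ and $b$ are interchanged.

\begin{lem}\label{jac}
Let $N\subset\V$ be a graded subspace stable under $\LL_+$. If all pairs
$a\in N$, $b\in\V$ are skew symmetric, then $J(a,b)=0$ for all such pairs.
\end{lem}

\pf By Lemma \ref{rigid}, applied to the span of the coefficients of these
$J(a,b)$, it is enough to prove the following two statements.

\step1{For $x=u[f]$ we have}
\[
[x,J(a,b)]=J(x^{z_1}a,b)+\e_{x,a}J(a,x^{z_2}b).
\]
In fact each of the three terms of $J$ obeys this rule. For the first two this
is the covariance of $Y$ and the Leibniz rule. For the third, covariance gives
\[
[x,Y(Y(a,z_0)b,z_2)]=Y(x^{z_2}Y(a,z_0)b,z_2).
\]
Now multiply the relation
$[u_i,Y(a,z_0)]b=\sum_j\binom ijz_0^{i-j}Y(u_ja,z_0)b$ by $f^{(i)}(z_2)$ and
sum over $i\ge0$. Only finitely many $j$ occur, and each power of $z_0$
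receives finitely many terms. By Taylor's formula the result is
\[
x^{z_2}Y(a,z_0)b=\sum_jf^{(j)}(z_2+z_0)Y(u_ja,z_0)b
+\e_{x,a}Y(a,z_0)x^{z_2}b .
\]
In the presence of $\Delta_3$ we may replace $f^{(j)}(z_2+z_0)$ by
$f^{(j)}(z_1)$, by (\ref{subst}). This is the required rule.

\step2{$J(a,b)\vac=0$.}
Lemma \ref{first} gives $Y(a,z_1)e^{z_2D}=e^{z_2D}Y(a,z_1-z_2)$. Using this,
and (\ref{skew}) in the third line, we find
\begin{align*}
Y(a,z_1)Y(b,z_2)\vac&=e^{z_2D}Y(a,z_1-z_2)b,\\
\e_{a,b}Y(b,z_2)Y(a,z_1)\vac&=\e_{a,b}\,e^{z_1D}Y(b,z_2-z_1)a\\
&=e^{z_2D}Y(a,-z_2+z_1)b,\\
Y(Y(a,z_0)b,z_2)\vac&=e^{z_2D}Y(a,z_0)b .
\end{align*}
Each $\Delta_i$ is homogeneous in $z_0,z_1,z_2$, and the part of
$e^{z_2D}Y(a,z_0)b$ of any given total degree is a Laurent polynomial. So
(\ref{subst}) and (\ref{three}) apply degree by degree, and
\[
J(a,b)\vac=(\Delta_1-\Delta_2-\Delta_3)\,e^{z_2D}Y(a,z_0)b=0 .
\]
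\qed

\begin{thm}\label{main}
For every vertex Lie superalgebra $U$ there is a unique vertex superalgebra
structure on $\V(U)$, with vacuum $\vac$ and derivation $D$, such that
$Y(u_{-1}\vac,z)=\sum_nu_nz^{-n-1}$ for $u\in U$. The map $\kappa:U\to\V(U)$ is
an injective homomorphism of vertex Lie superalgebras, and its image generates
$\V(U)$.
\end{thm}

\pf We show that the map $Y$ of Section 4 has the required properties.

\step1{The pairs $\kappa u,b$ are skew symmetric.}
Let $x=u_{-1}$ and apply $[x,Y(b,z)]=Y(x^zb,z)$ to $\vac$. By (\ref{conj}),
\begin{align*}
\e_{u,b}Y(b,z)\kappa u&=xe^{zD}b-e^{zD}x^zb\\
&=e^{zD}\sum_{i\ge0}\big((-z)^iu_{-i-1}+(-z)^{-i-1}u_i\big)b
=e^{zD}Y(\kappa u,-z)b .
\end{align*}

\step2{All pairs are skew symmetric.}
Lemma \ref{jac} with $N=\kappa U$ gives $J(\kappa u,b)=0$, and so (\ref{iter})
holds for $a=\kappa u$. With $x=u_m$ and $-z$ in place of $z$ it reads
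\[
Y(xb,-z)=\sum_{i\ge0}z^ix^{(i)}\,Y(b,-z)-\e_{x,b}Y(b,-z)x^z .
\]
Multiply on the left by $e^{zD}$ and use (\ref{conj}). The result says that
$b\mapsto e^{zD}Y(b,-z)$ is an $\LL$-homomorphism $\V\to H$. It sends $\vac$ to
$e^{zD}$, so $e^{zD}Y(b,-z)=h_b$ for all $b$. This is (\ref{skew}).

\step3{$\V$ is a vertex superalgebra.}
Lemma \ref{jac} with $N=\V$ gives the Jacobi identity. In view of Lemma
\ref{first}, one axiom remains, and it follows from that lemma and
(\ref{skew}):
\[
Y(Da,z)b=\e_{a,b}\,e^{zD}\big(D+\tfrac d{dz}\big)\big(Y(b,-z)a\big)
=\tfrac d{dz}Y(a,z)b .
\]

Any structure as in the statement is a covariant family by (\ref{comm}), so it
equals $Y$ by Lemma \ref{unique}. We saw in Section 3 that $\kappa$ is
injective and commutes with $D$, and by (\ref{kappa}) it preserves the
products. Its image generates $\V$ because $\V=\UU(\LL)\vac$.\qed

\begin{thm}\label{univ}
Let $W$ be a vertex superalgebra and $\varphi:U\to W$ a homomorphism of vertex
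Lie superalgebras. There is a unique homomorphism of vertex superalgebras
$\psi:\V(U)\to W$ with $\psi\kappa=\varphi$.
\end{thm}

\pf By (\ref{comm}) and $Y_W(Dw,z)=\frac d{dz}Y_W(w,z)$, the assignment
$u_n\mapsto\varphi(u)_n$ makes $W$ an $\LL$-module, and $\LL_+$ kills its
vacuum. So there is a unique $\LL$-homomorphism $\psi:\V\to W$ with
$\psi\vac=\vac$. It satisfies $\psi\kappa u=\varphi(u)_{-1}\vac=\varphi(u)$.
Any homomorphism of vertex superalgebras extending $\varphi$ commutes with
$\LL$ and preserves $\vac$, which proves uniqueness.

On both $\V$ and $W$ we have $[D,x]=-x'$ and $D\vac=0$. Thus $\psi D-D\psi$
commutes with $\LL$ and kills $\vac$, so it is zero. The families
$a\mapsto\psi\,Y(a,z)$ and $a\mapsto Y_W(\psi a,z)\,\psi$ are covariant, the
second by (\ref{comm}) in $W$, and both take the value $e^{zD}\psi a$ on
$\vac$. By Lemma \ref{unique} they are equal, so $\psi$ is a homomorphism of
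vertex superalgebras.\qed

\begin{rem}\label{credit2}
The calculation in Step 2 of Lemma \ref{jac} is the familiar link between skew
symmetry and locality on the vacuum (cf.\ [Li1], [BK]). The passage from
(\ref{iter}) to a commutator formula for the opposite fields, in Step 2 of
Theorem \ref{main}, also occurs in [BK]. What we have added is the combination
of these with the construction of Section 4 and the reduction of the Jacobi
identity to the vacuum.
\end{rem}

\end{document}
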